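\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\Mk}{\ensuremath{{\mathcal M}}}
\newcommand{\E}{{\bf E}\,}
\newcommand{\Var}{{\bf Var}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Moments of Pattern Counts in Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chyzak, Drmota, Klausner and Kok proved that the number of occurrences
of a fixed pattern in a uniform labeled tree on $n$ nodes is
asymptotically normal, with mean $\sim\mu n$ and variance
$\sim\sigma^2n$, where $\mu$ and $\sigma^2$ are computable rational
polynomials in $1/e$. We give a short proof that needs only the Pr\"ufer
code and the method of moments. Every centered moment is written exactly
as a finite sum of finite differences, and its limit follows by counting
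degrees of polynomials. The formulas for $\mu$ and $\sigma^2$ come out of
the same calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_n$ be chosen uniformly from the $n^{n-2}$ trees with node set
$[n]=\{1,\dots,n\}$, and fix a finite tree \Mk, the \emph{pattern}. The
internal nodes of \Mk{} (those of degree at least two) are called
\emph{filled} and the others \emph{empty}. An \emph{occurrence} of \Mk{}
is a subtree of $T_n$ isomorphic to \Mk{} whose filled nodes have no
further neighbors in $T_n$. Occurrences may overlap. When \Mk{} is a star
with $d\ge2$ edges, they correspond to the nodes of degree $d$, whose
number is known to be asymptotically normal \cite{DG}.

Our purpose is to give a short proof of the following theorem. It is the
main result of Chyzak, Drmota, Klausner and Kok \cite[Theorem~1]{CDKK},
stated here with explicit constants and with convergence of moments.

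\begin{theorem}\label{Th1}
Let \Mk{} be a finite tree with $a$ filled nodes, $b$ empty nodes and
$\alpha$ automorphisms, and let $X_n$ be the number of its occurrences in
$T_n$. Then $\E X_n=\mu n+O(1)$, $\Var X_n=\sigma^2n+O(1)$, and
\[
\frac{X_n-\mu n}{\sqrt n}\longrightarrow\mathcal N(0,\sigma^2)
\]
in distribution and with all moments, where
\begin{equation}\label{eq:constants}
\mu=\frac{b\,e^{-a}}{\alpha}>0,\qquad
\sigma^2=\frac1{\alpha^2}\sum_C b(C)\,e^{-a(C)}-(b^2+2a)\,\mu^2\ge0 .
\end{equation}
Here $C$ runs over the finitely many ways to overlap two copies of \Mk{}
(the clusters on $\{1,2\}$ of Section~\ref{sec:patterns}), and $a(C)$ and
$b(C)$ count the filled and the empty nodes of $C$. In particular, $\mu$
and $\sigma^2$ are polynomials in $1/e$ with rational coefficients, and a
finite enumeration computes them.
\end{theorem}

By $\mathcal N(0,0)$ we mean the point mass at $0$. This case arises only
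when \Mk{} has at most two nodes, and then $X_n$ is not random; see
Section~\ref{sec:positive}.

\medskip

The proof in \cite{CDKK} partitions planted trees into classes, derives a
strongly connected system of functional equations for them, and applies
Drmota's theorem on such systems \cite{Dr}. The form of $\sigma^2$ then
requires the evaluation of a Jacobian determinant. Two more general
approaches have appeared since. Janson \cite[Theorem~1.13]{J16} treats
sums of bounded local functionals on conditioned Galton--Watson trees, by
a conditional limit theorem for $m$-dependent variables followed by
variance estimates and truncation; see \cite{RR} for a recent extension
to subtree counts. Isaev, Southwell and Zhukovskii \cite{ISZ} combine the
martingale central limit theorem with the Aldous--Broder algorithm and a
tail bound for the growth of neighborhoods, and they also obtain a rate
of convergence. None of these tools is used below.

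The closest earlier work is \cite[Section~2.1]{ISZ}. There the first two
moments are computed by counting the trees that contain a given forest,
as in Moon \cite[Theorem~6.1]{Moon}, and by sorting pairs of occurrences
according to their overlap. This already gives the value of $\mu$ and the
polynomial form of $\sigma^2$. What we add is that such a computation can
be done for all moments at once, so that normality needs no separate
argument. The forest count was also used by Arizmendi, Cano and Huemer
\cite{ACH} for crossings in random trees. Their problem prescribes no
degrees, so node-disjoint configurations are independent, which is not
the case here. Cancellations related to our Lemma~\ref{Le1} appear in the
cumulant bounds of F\'eray \cite{Fe} and Janson \cite{J20}, and in the
signed binomial sums of Gatea and Huang \cite{GH}. That only pairwise
overlaps matter is a familiar feature of moment proofs. It is central to
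the recent work on patterns in random maps \cite{DHW,Ha}, which relies on
factorial moments of order $\sqrt n$.

\medskip

The proof has three steps. Section~\ref{sec:forests} finds the expected
number of embeddings of a forest in $T_n$. Section~\ref{sec:patterns}
turns this into an exact formula for the centered moments, and
Section~\ref{sec:asymptotics} takes the limit. Some by-products are
collected in Section~\ref{sec:extensions}.

\section{Counting Forests in Trees}\label{sec:forests}

For $m\ge2$ the Pr\"ufer code is a bijection from the trees $\tau$ on
$[m]$ to the words of length $m-2$ over $[m]$, under which the letter $i$
appears $\deg_\tau(i)-1$ times (see \cite{Moon}). Hence
\begin{equation}\label{eq:cayley}
\sum_\tau\prod_{i=1}^m y_i^{\deg_\tau(i)}
=y_1\cdots y_m\,(y_1+\dots+y_m)^{m-2}.
\end{equation}

A \emph{marked forest} $F$ is a finite forest in which every node is
declared either filled or empty. An \emph{embedding} of $F$ in $T_n$ is
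an injection of the nodes of $F$ into $[n]$ that sends edges to edges and
preserves the degree of every filled node. Let $N(F)$ be the number of
embeddings. If $F$ has $A$ filled nodes and $c$ components, containing
$b_1,\dots,b_c$ empty nodes respectively, its \emph{weight} is
\[
w(F)=b_1\cdots b_c\,e^{-A}.
\]
The weight is multiplicative over components. The forest with no nodes
has $N=w=1$.

\begin{proposition}\label{Pro1} ({\bf Forests})
Let $F$ be a marked forest with $V$ nodes, $A$ filled nodes and $c$
components. For $n\ge V+2$ we have $\E N(F)=w(F)\,n^c\,R_n(V,A,c)$, where
\begin{equation}\label{eq:R}
R_n(V,A,c)=e^A\Bigl(1-\frac An\Bigr)^{n-V+c-2}\,
\prod_{i=0}^{V-1}\Bigl(1-\frac in\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We count as in \cite{Moon,ISZ}. Fix an injection of the nodes of $F$ into
$[n]$, and add the $n-V$ unused labels to the image of $F$ as isolated
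empty nodes. This gives a forest on $[n]$ with $m=n-V+c$ components. They
contain $b_1,\dots,b_m$ empty nodes, where $b_i=1$ for $i>c$, and
$b_1+\dots+b_m=n-A$.

The injection is an embedding exactly when $T_n$ arises from this forest
by adding edges between empty nodes. To specify such a tree we choose a
tree $\tau$ on the set of components and then, for each end of each edge
of $\tau$, an empty node of the corresponding component. By
\eqref{eq:cayley} there are $b_1\cdots b_c\,(n-A)^{m-2}$ choices. Now
divide by $n^{n-2}$ and multiply by the number $n(n-1)\cdots(n-V+1)$ of
injections.
\end{proof}

\section{Counting Overlapping Patterns}\label{sec:patterns}

Every occurrence of \Mk{} is the image of exactly $\alpha$ embeddings. We
work with embeddings and put
\[
Y_n=N(\Mk)=\alpha X_n,\qquad \lambda=w(\Mk)=b\,e^{-a},\qquad v=a+b .
\]

\subsection{Gluings and Clusters}

Let $S$ be a finite set and take disjoint copies $\Mk_i$, $i\in S$, of
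the pattern. Consider an equivalence relation on their nodes under which
distinct nodes of the same copy are inequivalent. It defines a simple
graph $G$ whose nodes are the classes: two classes are adjacent if they
contain adjacent nodes, and a class is filled if it contains a filled
node. We call the relation a \emph{gluing} on $S$ if $G$ is a forest and
every filled node of every $\Mk_i$ has the same degree in $\Mk_i$ as its
class has in $G$. We denote the gluing by $G$ as well, but different
relations count as different gluings even if their forests are
isomorphic. There are finitely many gluings on $S$, and
\begin{equation}\label{eq:power}
Y_n^{|S|}=\sum_{G\text{ gluing on }S}N(G).
\end{equation}

Indeed, the left side counts the families $(\varphi_i)_{i\in S}$ of
embeddings $\varphi_i\colon\Mk_i\to T_n$. Given such a family, declare
two nodes equivalent if they have the same image. Then $G$ is identified
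with a subgraph of $T_n$, so it is a forest. A filled node of $\Mk_i$ has
the same degree in $\Mk_i$ as in $T_n$, hence also in the intermediate
graph $G$. We thus obtain a gluing together with an embedding of it.
Conversely, an embedding of a gluing restricts to an embedding of each
$\Mk_i$, and the two constructions are inverse to each other.

A gluing with exactly one component is a \emph{cluster}. Since \Mk{} is
connected, a gluing on $S$ amounts to a partition of $S$ together with a
cluster on each block. The only cluster on a singleton is \Mk{} itself.
We call a gluing \emph{proper} if no block is a singleton; this includes
the gluing on $S=\emptyset$.

\subsection{From Gluings to Centered Moments}

When $Y_n$ is centered, the singleton blocks combine with the centering
constant to form a finite difference.

\begin{proposition}\label{Pro2} ({\bf Centered Moments})
For $k\ge1$ and $n\ge kv+2$,
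\begin{equation}\label{eq:moment}
\E(Y_n-\lambda n)^k=\sum_{S\subseteq[k]}\
\sum_{\substack{G\text{ proper}\\ \text{gluing on }S}}
w(G)\,n^c\,(\lambda n)^r\,D_{n,r}(V,A,c),
\end{equation}
where $r=k-|S|$, the forest $G$ has $V$ nodes, $A$ filled nodes and $c$
components, and
\[
D_{n,r}(V,A,c)=\sum_{j=0}^r(-1)^{r-j}\binom rj R_n(V+jv,\,A+ja,\,c+j).
\]
\end{proposition}

\begin{proof}
Expanding the power and using \eqref{eq:power} gives
\[
(Y_n-\lambda n)^k=\sum_{U\subseteq[k]}\ \sum_{H\text{ gluing on }U}
(-\lambda n)^{k-|U|}\,N(H).
\]
A pair $(U,H)$ is specified by a proper gluing $G$ on some
$S\subseteq[k]$ and by the set $J\subseteq[k]\setminus S$ of indices that
form singleton blocks. If $|J|=j$, then $k-|U|=r-j$ and $H$ is the
disjoint union of $G$ and $j$ copies of \Mk. By Proposition~\ref{Pro1},
\[
\E N(H)=w(G)\,n^c\,(\lambda n)^j\,R_n(V+jv,\,A+ja,\,c+j).
\]
There are $\binom rj$ sets $J$ of size $j$, and \eqref{eq:moment}
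follows.
\end{proof}

\section{Asymptotic Behavior of the Moments}\label{sec:asymptotics}

For real $t$ define
\[
g_{2m}(t)=\frac{(2m)!}{2^m\,m!}\,t^m,\qquad g_{2m+1}(t)=0
\qquad(m\ge0).
\]
Thus $g_r(t)$ counts the partitions of an $r$-element set into pairs,
with weight $t$ for each pair. For $t\ge0$ it is the $r$th moment of
$\mathcal N(0,t)$. Coloring each pair with one of two colors shows that
\begin{equation}\label{eq:pairs}
\sum_{r=0}^k\binom kr g_{k-r}(s)\,g_r(t)=g_k(s+t).
\end{equation}

\begin{lemma}\label{Le1}
Let $\gamma=-(b^2+2a)$. For fixed non-negative integers $r,V,A,c$,
\[
\lim_{n\to\infty}n^{r/2}D_{n,r}(V,A,c)=g_r(\gamma).
\]
\end{lemma}

\begin{proof}
Write $V_j=V+jv$, $A_j=A+ja$ and $c_j=c+j$. For $0\le j\le r$ and large
$n$, the series of $\log(1-x)$ applied to \eqref{eq:R} gives the
convergent expansion
$\log R_n(V_j,A_j,c_j)=\sum_{m\ge1}p_m(j)\,n^{-m}$, where
\[
p_m(j)=\frac{(V_j-c_j+2)A_j^m}{m}-\frac{A_j^{m+1}}{m+1}
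-\frac1m\sum_{i=0}^{V_j-1}i^m .
\]
This is a polynomial in $j$ of degree at most $m+1$. The coefficient of
$j^2$ in $p_1$ is
\[
(v-1)a-\frac{a^2}2-\frac{v^2}2=\frac\gamma2 .
\]
Exponentiating, we get $R_n(V_j,A_j,c_j)=\sum_{m\ge0}q_m(j)\,n^{-m}$,
where $q_m$ is the sum of the products $p_{m_1}\cdots p_{m_\ell}/\ell!$
over all sequences of positive integers with $m_1+\dots+m_\ell=m$. Such a
product has degree at most $m+\ell$, which is less than $2m$ unless the
product is $p_1^m/m!$. Therefore
\[
q_m(j)=\frac{(\gamma/2)^m}{m!}\,j^{2m}+\text{terms of lower degree}.
\]
The $r$th difference $f\mapsto\sum_j(-1)^{r-j}\binom rjf(j)$ annihilates
polynomials of degree less than $r$ and sends $j^r$ to $r!$. So the terms
with $m<r/2$ contribute nothing to $D_{n,r}$. If $r$ is even, the term
$m=r/2$ contributes $g_r(\gamma)\,n^{-r/2}$. The rest of the series is
$o(n^{-r/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
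Fix $k$. The range of summation in \eqref{eq:moment} is finite and does
not depend on $n$. After division by $n^{k/2}$, the term belonging to
$(S,G)$ is
\[
w(G)\,n^{c-|S|/2}\cdot\lambda^rn^{r/2}D_{n,r}(V,A,c)
=w(G)\,n^{c-|S|/2}\bigl(g_r(\gamma\lambda^2)+o(1)\bigr)
\]
by Lemma~\ref{Le1}. Since $G$ is proper we have $c\le|S|/2$, with
equality exactly when all blocks are pairs. Only these gluings contribute
to the limit. For a given $S$ their total weight is $g_{|S|}(\beta)$,
where
\[
\beta=\sum_{C\text{ cluster on }\{1,2\}}w(C)=\sum_C b(C)\,e^{-a(C)} .
\]
Hence, by \eqref{eq:pairs},
\[
\lim_{n\to\infty}\frac{\E(Y_n-\lambda n)^k}{n^{k/2}}
=\sum_{r=0}^k\binom kr g_{k-r}(\beta)\,g_r(\gamma\lambda^2)
=g_k(\beta+\gamma\lambda^2).
\]
The constants in \eqref{eq:constants} are $\mu=\lambda/\alpha$ and
$\sigma^2=(\beta+\gamma\lambda^2)/\alpha^2$, so the $k$th moment of
$(X_n-\mu n)/\sqrt n$ tends to $g_k(\sigma^2)$. The case $k=2$ shows that
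$\sigma^2\ge0$, and $\mu>0$ because $b\ge1$. Convergence of all moments
to those of a normal law implies convergence in distribution
\cite[Section~30]{Bi}.

Finally, $R_n$ is a convergent power series in $1/n$, so
\eqref{eq:moment} has an expansion in integer powers of $n$. The limits
for $k=1$ and $k=2$ therefore force $\E(X_n-\mu n)=O(1)$ and
$\E(X_n-\mu n)^2=\sigma^2n+O(1)$. These give the stated mean and
variance.
\end{proof}

\medskip

We illustrate \eqref{eq:constants} with two examples. The star with
$d\ge2$ edges has $a=1$, $b=d$ and $\alpha=d!$. There are $d!$ clusters
of weight $d/e$ in which the two centers coincide, $d^2$ of weight
$(2d-2)/e^2$ in which they are adjacent, and $d^2$ of weight
$(2d-1)/e^2$ in which the stars share only a leaf. Thus
\[
\mu=\frac1{e\,(d-1)!},\qquad \sigma^2=\mu-\bigl((d-2)^2+1\bigr)\mu^2 .
\]

The running example of \cite{CDKK} has three internal nodes, all of
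degree three, so that $a=3$, $b=5$ and $\alpha=8$. Its clusters on
$\{1,2\}$ are listed below. In the last two columns the copies share just
one edge and just one leaf, respectively.
\begin{center}
\smallskip
\begin{tabular}{l||c|c|c|c|c}
Nodes filled in both copies & 3 & 2 & 1 & 0 & 0\\ \hline
Number of clusters & 8 & 24 & 24 & 25 & 25\\
$a(C)$ & 3 & 4 & 5 & 6 & 6\\
$b(C)$ & 5 & 6 & 7 & 8 & 9
\end{tabular}
\smallskip
\end{center}
We obtain $\mu=5/(8e^3)$ and
\[
\sigma^2=\frac1{64}\Bigl(\frac{40}{e^3}+\frac{144}{e^4}+\frac{168}{e^5}
+\frac{425-31\cdot25}{e^6}\Bigr)
=\frac{20e^3+72e^2+84e-175}{32e^6}.
\]
These agree with the values derived in \cite[Section~4]{CDKK} from a
system of eleven functional equations.

\section{Extensions}\label{sec:extensions}

The statements in this section are known. We include them because they
follow quickly from the proof above.

\subsection{Arbitrary Filled Nodes}

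We never used that the filled nodes of \Mk{} are its internal nodes.
Theorem~\ref{Th1} therefore holds, with the same proof, for every marked
tree with $b\ge1$, provided that $\alpha$ counts the automorphisms
preserving the marking and $X_n=N(\Mk)/\alpha$. The case $a=0$ counts all
subtrees isomorphic to \Mk. Asymptotic normality in this generality was
left open in \cite[Section~5.3]{CDKK}, where it leads to an infinite
system of equations, and was proved in \cite{ISZ}.

\subsection{Positivity of the Variance}\label{sec:positive}

It was conjectured in \cite{CDKK} that $\sigma^2>0$ in Theorem~\ref{Th1}
whenever \Mk{} has at least three nodes, that is, whenever $a\ge1$. This
was proved in \cite[Section~2.1]{ISZ}, and the argument given there
applies directly to \eqref{eq:constants}. That formula writes $\sigma^2$
as a rational polynomial in $1/e$ whose only negative term has degree
$2a$. The cluster that identifies the two copies node by node gives a
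positive term of degree $a\ne2a$. So the polynomial is not zero, and
$\sigma^2\ne0$ because $e$ is transcendental.

\subsection{Joint Distributions}

Let $\Mk_1,\dots,\Mk_k$ now be patterns, not necessarily distinct, with
parameters $a_i,b_i,v_i,\lambda_i$. Define gluings as before, let
$\beta_{il}$ be the total weight of the clusters formed by $\Mk_i$ and
$\Mk_l$, and put $\gamma_{il}=-(b_ib_l+a_i+a_l)$. Then
\begin{equation}\label{eq:joint}
\lim_{n\to\infty}\E\prod_{i=1}^k\frac{N(\Mk_i)-\lambda_in}{\sqrt n}
=\sum_\pi\prod_{\{i,l\}\in\pi}(\beta_{il}+\gamma_{il}\lambda_i\lambda_l),
\end{equation}
where $\pi$ runs over the partitions of $[k]$ into pairs.

To see this, describe the set $J$ in the proof of Proposition~\ref{Pro2}
by its indicator vector $(j_i)_{i\notin S}$, and replace $jv$, $ja$, $j$
by $\sum j_iv_i$, $\sum j_ia_i$, $\sum j_i$. In Lemma~\ref{Le1} the
polynomial $p_m$ then has total degree at most $m+1$, and the quadratic
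part of $p_1$ is $Q=\frac12\sum_{i,l}\gamma_{il}j_ij_l$. Hence
$q_m=Q^m/m!$ up to terms of degree less than $2m$. On polynomials of
degree at most $r$, the alternating sum over $\{0,1\}^r$ extracts the
coefficient of $\prod j_i$. For $r=2m$, this coefficient in $Q^m/m!$ is
the sum of $\prod\gamma_{il}$ over all partitions of $[k]\setminus S$
into pairs. As before only gluings whose blocks are pairs survive, and
summing over $S$ gives \eqref{eq:joint}.

By multilinearity, the moments of any linear combination of normalized
pattern counts tend to those of a normal law. The Cram\'er--Wold device
now gives the joint asymptotic normality noted in
\cite[Section~5.1]{CDKK}.

\end{document}
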